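\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,body={16cm,23cm}]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\spl}{\mathrm{sp}}
\newcommand{\nsp}{\mathrm{nsp}}
\newcommand{\new}{\mathrm{new}}
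\newcommand{\Xn}{X_{\nsp}}
\newcommand{\Xs}{X_{\spl}}
\newcommand{\On}{\Omega_{\nsp}}
\newcommand{\Os}{\Omega_{\spl}}
\newcommand{\Pn}{P_{\nsp}}
\newcommand{\Ps}{P_{\spl}}
\newcommand{\ma}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\begin{document}

\title{Chen's isogeny for Cartan modular curves of prime power level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Jacobians of the split and non-split Cartan modular curves of prime level are related by an explicit correspondence, which Rebolledo and Wuthrich described with antipodal pearls on necklaces. We treat all levels $q=p^n$ with $n\geq2$, including $p=2$. The antipodal correspondence is then no longer sufficient. We replace it by a sum of two irreducible correspondences (at most four if $p=2$) and show that the resulting isogeny has kernel killed by $p^{n+1}$ (by $2^{n+2}$ if $p=2$). Its degree divides the degree of every other isogeny given by a correspondence over the $j$-line. For odd $q>49$, no isogeny over $\QQ$ between the new parts has degree prime to $p$. Combined with the case of prime level, this gives an explicit Chen isogeny for every level $N$.
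\end{abstract}

\section{Introduction}

Let $q=p^n$ be a prime power. A split and a non-split Cartan subgroup of $\GL_2(\ZZ/q\ZZ)$ define modular curves $\Xs$ and $\Xn$ over $\QQ$. Each carries an involution $w$, and we write $\Xs^+$ and $\Xn^+$ for the quotients. The split curves are isomorphic to $X_0(q^2)$ and $X_0^+(q^2)$. Much of what is known about the Jacobians of the non-split curves is obtained by comparing them with these.

Suppose first that $q=p$ is an odd prime. Chen~\cite{chen1} proved that $\Jac(\Xn^+)$ is isogenous to the new part of $\Jac(X_0^+(p^2))$, and de Smit and Edixhoven~\cite{dse} derived this from a relation between permutation representations. Chen~\cite{chen2} then showed that a correspondence proposed by Merel realises the isogeny. Rebolledo and Wuthrich~\cite{rw} describe a point of $\Xn^+$ as an elliptic curve whose subgroups of order $p$ are arranged as the pearls of a necklace. The correspondence sends a pair of pearls to the sum of the necklaces in which they are antipodal, and their version of the theorem says that the complex
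\[
0\longrightarrow\Jac(X_0(p))\longrightarrow\Jac(\Xs^+)\longrightarrow\Jac(\Xn^+)\longrightarrow0
\]
and its transpose have finite cohomology. Chen and Salari Sharif~\cite{css} found a correspondence which does the same work for $\Xn$.

Beyond prime level, the existence of an isogeny was proved by Chen, de Smit and Grabitz~\cite{cdsg} for level $p^2$, by Chen~\cite{chen3} for odd prime powers and by Dose, Lido and Mercuri~\cite{dlm} for all levels. These proofs compare characters. As far as we know, neither an explicit isogeny nor a bound on its kernel has been given for $n\geq2$.

The aim of this paper is to supply both. Theorem~\ref{main_thm} extends the above complex to all prime powers with $n\geq2$, for $\Xn$ as well as for $\Xn^+$, with the Jacobians replaced by Prym varieties relative to level $p^{n-1}$. It also bounds the cohomology, which is killed by $p^{n+1}$ if $p$ is odd and by $2^{n+2}$ if $p=2$.

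Theorem~\ref{opt_thm} explains in which sense this cannot be improved. No correspondence over $X(1)$ has smaller cohomology than ours. Apart from levels $4$ and $9$, no pair of such correspondences between $\Xs$ and $\Xn$ composes to a smaller positive integer on the new part. For odd $q\neq9$, the antipodal correspondence is not even surjective. For odd $q>49$, every isogeny over $\QQ$ between the new parts of $\Jac(\Xs)$ and $\Jac(\Xn)$ has degree divisible by $p$, whether or not it comes from a correspondence. Corollary~\ref{all_cor} gives an explicit isogeny for every level $N$.

Two questions are left open. We do not determine the least degree among all isogenies over $\QQ$. Moreover, at primes dividing $N$ exactly once we use the correspondence of~\cite{css} and do not bound its kernel.

Section~\ref{neck_sec} introduces the correspondences and Section~\ref{chen_sec} proves the main theorem. Section~\ref{opt_sec} is devoted to optimality, Section~\ref{comp_sec} to composite levels and Section~\ref{ex_sec} to examples.

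\subsection*{Notations}

Except in Section~\ref{comp_sec} we assume $n\geq2$. We put
\[
R=\ZZ/q\ZZ,\qquad \cG=\PGL_2(R),\qquad l=\lfloor n/2\rfloor,\qquad m=n-l.
\]
The group $\cG$ has order $p^{3n-2}(p^2-1)$. The kernel of its reduction modulo $p^j$ is $\cK_j$, and $\cK=\cK_{n-1}$. For odd $p$, the Legendre symbol modulo $p$ is denoted by $\eta$. Two matrices are called orthogonal if their product has trace zero.

We fix a polynomial $f=X^2-tX+\nu\in\ZZ[X]$ which is irreducible modulo $p$. Its discriminant $D=t^2-4\nu$ is a unit in $R$. A \emph{pearl} is a cyclic subgroup of order $q$ in $R^2$, or in $E[q]$ for an elliptic curve $E$. The following curves will appear.

\begin{center}
\begin{tabular}{ccl}
Curve & $\cG$-set & Level structure\\ \hline
$X_0\cong X_0(p^{2n-1})$ & $\Omega_0$ & A pearl $A$ and a cyclic group $B'$ of order $q/p$ with $A\cap B'=0$\\
$\Xs\cong X_0(q^2)$ & $\Os$ & An ordered pair of pearls $(A,B)$ with $A\cap B=0$\\
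$\Xs^+\cong X_0^+(q^2)$ & $\Os^+$ & An unordered such pair $\{A,B\}$\\
$\Xn$ & $\On$ & An oriented necklace $\omega$\\
$\Xn^+$ & $\On^+$ & A necklace $\{\omega,t-\omega\}$
\end{tabular}
\end{center}

\section{Necklaces of prime power level}\label{neck_sec}

\subsection{Curves and correspondences}

A finite $\cG$-set $\Omega$ defines a smooth projective curve $X_\Omega$ over $\QQ$ which covers $X(1)$ with general fibre $\Omega$. By a \emph{correspondence} we always mean a $\cG$-linear map $\Phi\colon\ZZ[\Omega]\to\ZZ[\Omega']$. Equivalently, it is an integral combination of $\cG$-orbits in $\Omega\times\Omega'$, that is of components of the fibre product over $X(1)$. Its transpose is written $\Phi^\top$.

A correspondence induces a homomorphism $\Jac(X_\Omega)\to\Jac(X_{\Omega'})$ over $\QQ$, compatibly with sums and compositions. Hence a central idempotent of $\QQ[\cG]$ cuts out an abelian subvariety of each $\Jac(X_\Omega)$, and correspondences respect these subvarieties. An identity between correspondences which holds on the associated summand of $\QQ[\Omega]$ also holds on the subvariety.

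\subsection{Necklaces}

\begin{defi}
An \emph{oriented necklace} is an endomorphism $\omega$ of $R^2$ with characteristic polynomial $f$. The involution $w$ sends $\omega$ to $t-\omega$, and a \emph{necklace} is an orbit of $w$.
\end{defi}

This description by endomorphisms follows Kohen and Pacetti~\cite{kp}. Put $\cO=R[X]/(f)=R[\alpha]$ and write $a\mapsto\bar a$ for its conjugation. An oriented necklace makes $R^2$ a free $\cO$-module of rank one. So $\cG$ acts transitively on $\On$, and the stabiliser of $\omega$ is a non-split Cartan subgroup $\cT'\cong\cO^\times/R^\times$, which permutes the pearls simply transitively.

If $p$ is odd, this group is cyclic and we may choose $f$ so that $\alpha$ generates it. Then $t$ is a unit, and $\omega$ is determined by the cyclically ordered list $(A,\omega A,\omega^2A,\dots)$ of all pearls. This is the picture of~\cite{rw}. The proofs work for any $f$.

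Identify $R^2$ with $\cO$ and let $\iota$ be the conjugation. Then $M_2(R)=\cO\oplus\cO\iota$, and $\cO\iota$ is the orthogonal of $\cO$. We have
\begin{equation}\label{iota_eq}
(b\iota)^2=b\bar b\qquad\text{and}\qquad a(b\iota)a^{-1}=(a/\bar a)\,b\iota .
\end{equation}
The norm $\cO^\times\to R^\times$ is surjective, and its kernel consists of the elements $a/\bar a$.

\begin{lem}\label{sym_lem}
Every $\cG$-endomorphism of $\QQ[\On]$ is given by a symmetric matrix. In particular $\CC[\On]$ is multiplicity free.
\end{lem}

\begin{proof}
We must show that $h^{-1}\in\cT'h\cT'$ for every $h=a+b\iota$ in $\cG$. In $\cG$ we have $h^{-1}=\bar a-b\iota$. Write $a=p^ja_0$ with $a_0\in\cO^\times$, choose $v\in\cO^\times$ with $v/\bar v=-\bar a_0/a_0$ and put $u=-1/\bar v$. Then $uhv=uva+u\bar vb\iota=\bar a-b\iota$. An algebra of symmetric matrices is commutative, which gives the second statement.
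\end{proof}

\subsection{The distance between two pearls}

We identify $(A,B)\in\Os$ with the projector $e$ onto $A$ along $B$, and write $\cT$ for its stabiliser. The involution $w$ sends $e$ to $1-e$. In a basis adapted to $(A,B)$, an oriented necklace has the form
\begin{equation}\label{omega_eq}
\omega=\begin{pmatrix}s&b\\c&t-s\end{pmatrix}\qquad\text{with}\qquad s=\tr(e\omega)\quad\text{and}\quad bc=-f(s)\in R^\times .
\end{equation}
Note that $s$ is the only element of $R$ with $(\omega-s)A=B$.

\begin{defi}
For $s\in R$, let $\varphi_s\colon\ZZ[\Os]\to\ZZ[\On]$ send $(A,B)$ to the sum of all $\omega$ such that $(\omega-s)A=B$.
\end{defi}

If $\alpha$ generates $\cO^\times/R^\times$ and $\alpha-s=\alpha^j$ in this group, the condition says that $B$ comes $j$ steps after $A$ on the necklace.

By~\eqref{omega_eq}, the pairs $(e,\omega)$ with a given $s$ form one free $\cG$-orbit. So the $\varphi_s$ are a $\ZZ$-basis of the correspondences from $\Xs$ to $\Xn$, and
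\begin{equation}\label{orth_eq}
\tr(\varphi_s^\top\varphi_s)=|\cG|,\qquad \tr(\varphi_s^\top\varphi_{s'})=0\quad\text{for }s\neq s'.
\end{equation}
We have $w\varphi_s=\varphi_sw=\varphi_{t-s}$. As $w$ acts freely on both sets, $\varphi_s$ and $\varphi_s^\top$ descend to mutually transposed correspondences between $\Xs^+$ and $\Xn^+$. We write $\varphi_s^+$ for the first. It is a single orbit unless $p$ is odd and $s=t/2$. In that case $\frac12\varphi_{t/2}^+$ is a single orbit, namely the \emph{antipodal correspondence}.

Let $\Sigma$ be the group $(\ZZ/p^m\ZZ)^\times$ modulo squares. It has order $2$ if $p$ is odd, order $1$ if $q=4$, order $2$ if $q$ is $8$ or $16$, and order $4$ if $32$ divides $q$. The \emph{type} of $s$ is the class of $f(s)$ in $\Sigma$.

For odd $p$ and $\delta\in R^\times$, put $R[\sqrt\delta]=R[X]/(X^2-\delta)$. The group $R[\sqrt\delta]^\times/R^\times$ is cyclic of order $p^{n-1}(p-\eta(\delta))$, and its quadratic character is $\eta$ of the norm. The element
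\[
g_s=2s-t+2\sqrt{f(s)}
\]
has norm $D$, which is a non-square. We call $s$ \emph{primitive} if $g_s$ generates $R[\sqrt{f(s)}]^\times/R^\times$. This depends only on $s$ modulo $p^2$. For $p=2$ we call every $s$ primitive.

\begin{lem}\label{prim_lem}
Every type contains a primitive element.
\end{lem}

\begin{proof}
For $p=2$, the polynomial $f$ takes every odd value, by Hensel's lemma. Let $p$ be odd and take a generator $k+d\sqrt\delta$ of $R[\sqrt\delta]^\times/R^\times$. Then $d$ is a unit and the norm is a non-square, so after scaling we may assume $k^2-d^2\delta=D$. For $s=(k+t)/2$ we obtain $4f(s)=d^2\delta$, and $g_s$ is the given generator.
\end{proof}

\section{Chen's isogeny}\label{chen_sec}

\subsection{Definitions and statement}

Fix a set $S\subset R$ consisting of one primitive element of each type, and put
\[
\varphi=\sum_{s\in S}\varphi_s,\qquad \varphi^+=\sum_{s\in S}\varphi_s^+ .
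\]
Further, define $\psi_1\colon\ZZ[\Omega_0]\to\ZZ[\Os]$ by
\[
\psi_1(A,B')=\sum_{pB=B'}(A,B).
\]
Let $\psi\colon\ZZ[\Omega_0]^2\to\ZZ[\Os]$ be given by $\psi_1$ and $\psi_2=w\psi_1$, and let $\psi^+$ be $\psi_1$ followed by the projection to $\ZZ[\Os^+]$. The maps $\psi_1$ and $\psi_2$ are the pull-backs along the two degeneracy maps from $X_0(p^{2n})$ to $X_0(p^{2n-1})$.

Let $\varepsilon_0\in\QQ[\cG]$ be the average over $\cK$. The idempotent $1-\varepsilon_0$ cuts out the Prym variety of $X_\Omega\to X_{\Omega/\cK}$. For our five curves we denote it by $P_0$, $\Ps$, $\Ps^+$, $\Pn$ and $\Pn^+$. Thus $\Pn$ is the part of $\Jac(\Xn)$ which does not come from level $q/p$. We write $J_0(q^2)^{\new}$ for the new abelian subvariety of $\Jac(\Xs)$. Finally, put
\[
M_q=\begin{cases}4q&\text{if $32$ divides $q$,}\\ pq&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{main_thm}
Let $q=p^n$ with $p$ any prime and $n\geq2$. The sequences
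\begin{gather*}
0\longrightarrow P_0^2\xrightarrow{\ \psi\ }\Ps\xrightarrow{\ \varphi\ }\Pn\longrightarrow0,\\
0\longrightarrow P_0\xrightarrow{\ \psi^+\ }\Ps^+\xrightarrow{\ \varphi^+\ }\Pn^+\longrightarrow0
\end{gather*}
and their transposes are complexes of abelian varieties over $\QQ$ whose cohomology groups are finite and killed by $M_q$. Moreover, there is a correspondence $\lambda$ such that $\lambda\varphi=[M_q]$ on $J_0(q^2)^{\new}$ and $\varphi\lambda=[M_q]$ on $\Pn$.
\end{thm}

In particular $\varphi\colon J_0(q^2)^{\new}\to\Pn$ is an isogeny whose degree is a power of $p$. The proof only uses identities between permutation modules, so the complexes keep these properties when any level structure prime to $p$ is added.

\begin{thm}\label{opt_thm}
Let $q=p^n$ with $n\geq2$.
\begin{enumerate}
\item[(a)] Replace $\varphi$ or $\varphi^+$ in Theorem~\ref{main_thm} by any other correspondence. Then the middle cohomology is infinite, or its order is a multiple of the original one. Likewise, the degree of $\varphi\colon J_0(q^2)^{\new}\to\Pn$ divides the degree of every such isogeny induced by a correspondence.
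\item[(b)] Suppose $q\neq4,9$. If two correspondences between $\Xs$ and $\Xn$ compose to $[M']$ on $\Pn$, then $M_q$ divides $M'$.
\item[(c)] Suppose that $q\neq9$ is odd. Then none of the maps $\varphi_s\colon\Jac(\Xs)\to\Jac(\Xn)$ and $\varphi_s^+\colon\Jac(\Xs^+)\to\Jac(\Xn^+)$ is surjective. In particular the antipodal correspondence is not.
\item[(d)] Suppose that $q>49$ is odd. Let $J$ be the new subvariety or the new quotient of $J_0(q^2)$, or the quotient $\Ps/\psi(P_0^2)$. Then every isogeny over $\QQ$ between $J$ and $\Pn$ has degree divisible by $p$.
\end{enumerate}
\end{thm}

\subsection{The new part}

For $1\leq j\leq l$ the group $\cK_{n-j}$ is abelian. Its characters are
\[
\chi_\beta(1+p^{n-j}X)=\exp\bigl(2\pi i\tr(\beta X)/p^j\bigr),
\]
where $\beta$ runs through the matrices of trace zero over $\ZZ/p^j\ZZ$. We call $\beta$ \emph{new} if its reduction modulo $p$ is invertible and not scalar. Let $\varepsilon\in\ZZ[\frac1p][\cK]$ be the sum of the idempotents of the new characters of $\cK$. It is central in $\QQ[\cG]$. An irreducible complex representation $W$ of $\cG$ is called \emph{new} if $\varepsilon W=W$.

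\begin{lem}\label{new_lem}
\begin{enumerate}
\item[(a)] On $\QQ[\On]$ we have $\varepsilon=1-\varepsilon_0$. On $\QQ[\Omega_0]$ we have $\varepsilon=0$. The kernels of $\varepsilon$ on $\QQ[\Os]$ and $\QQ[\Os^+]$ are the images of $\psi$ and $\psi^+$.
\item[(b)] We have $\psi^\top\psi=[p]$ on $P_0^2$ and $(\psi^+)^\top\psi^+=[p]$ on $P_0$.
\item[(c)] We have $\varepsilon\varphi_s=\varphi_s-\frac1p\sum_{s'}\varphi_{s'}$, where $s'$ runs through the class of $s$ modulo $q/p$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The characters of $\cK$ which occur in the orbit of $\omega$ correspond to $\beta\in\cO\iota$ modulo $p$. By~\eqref{iota_eq}, all but the trivial one are new. Those in the orbit of $e$ correspond to $\beta=\ma0bc0$, each occurring once, and $\beta$ is new if and only if $bc\neq0$. This orbit consists of the pairs with given $pA$ and $pB$. The characters with $b=0$ and those with $c=0$ span the elements which are invariant under one or the other of the two root subgroups of $\cK$. These make up the images of $\psi_1$ and $\psi_2$. As $\psi_1$ is injective, $\varepsilon$ vanishes on $\QQ[\Omega_0]$. The statement for $\Os^+$ follows by projection.

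(b) We have $\psi_1^\top\psi_1=\psi_2^\top\psi_2=p$. The map $\psi_2^\top\psi_1=\psi_1^\top\psi_2$ sends $(A,B')$ to $\sum_{pB=B'}(B,pA)$. This sum is $\cK$-invariant, so the map vanishes on $P_0$. Finally, $(\psi^+)^\top\psi^+=\psi_1^\top\psi_1+\psi_2^\top\psi_1$.

(c) Conjugating $\omega$ by $1+p^{n-1}X$ adds $p^{n-1}\tr(e[X,\omega])$ to $s$, and this linear form in $X$ is non-zero modulo $p$. So the $\omega$ with $\tr(e\omega)\equiv s$ modulo $q/p$ form one orbit under $\cT\cK$. Therefore $\varepsilon_0\varphi_s$ is a multiple of $\sum_{s'}\varphi_{s'}$, and degrees give the factor $1/p$.
\end{proof}

Thus $\varepsilon$ cuts out $J_0(q^2)^{\new}$ in $\Jac(\Xs)$ and $\Pn$ in $\Jac(\Xn)$.

\subsection{Representation theoretic input}\label{rep_subsec}

We use the standard Clifford theory of $\cG$, for which see~\cite{sta}. Let $W$ be new, with an invariant inner product which is linear in the second variable. Write $W=\bigoplus W_\beta$ for its decomposition under $\cK_m$. The $\beta$ which occur form one conjugacy class of matrices modulo $p^l$. As $\beta$ is not scalar modulo $p$, this is the class of $\ma01\delta0$, where $\delta=\beta^2$ is a unit. The stabiliser of $\beta$ is $\cC\cK_l$, where $\cC=R[\tilde\beta]^\times/R^\times$ for any lift $\tilde\beta$ of trace zero.

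\begin{lem}\label{mult_lem}
A new representation $W$ occurs exactly once in each of $\CC[\Os]$ and $\CC[\On]$. We have $\dim W_\beta=p^{m-l}$. The dimension of $W$ is $p^{n-1}(p+\eta(\delta))$ if $p$ is odd and $3\cdot2^{n-2}$ if $p=2$.
\end{lem}

\begin{proof}
A vector fixed by $\cT\cap\cK_m$ only has components at those $\beta$ which are orthogonal to $e$, namely $\beta=\ma0bc0$ with $bc=\delta$. These form one $\cT$-orbit, with stabiliser $\cT\cap\cK_l$. By~\eqref{iota_eq}, the $\beta$ orthogonal to $\omega$ similarly form one $\cT'$-orbit, with stabiliser $\cT'\cap\cK_l$. Hence, for suitable $\beta$ and $\beta'$,
\[
W^{\cT}\cong W_\beta^{\cT\cap\cK_l}\qquad\text{and}\qquad W^{\cT'}\cong W_{\beta'}^{\cT'\cap\cK_l}.
\]
If $n$ is even, these are all of $W_\beta$ and $W_{\beta'}$.

If $n$ is odd, the commutator of $1+p^lX$ and $1+p^lY$ acts on $W_\beta$ by the scalar
\begin{equation}\label{comm_eq}
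\exp\bigl(2\pi i\tr([\beta,X]Y)/p\bigr).
\end{equation}
The group $\cT\cap\cK_l$ acts through a quotient of order $p$ generated by $1+p^le$. Since $[\beta,e]\neq0$ modulo $p$, some $1+p^lY$ permutes the $p$ eigenspaces of this generator cyclically. So its fixed space has dimension $\frac1p\dim W_\beta$. The same argument applies to $\omega$.

In both cases $\dim W^\cT=\dim W^{\cT'}=p^{l-m}\dim W_\beta>0$, and this number is $1$ by Lemma~\ref{sym_lem}. Finally, the index of $\cC\cK_l$ in $\cG$ is $p^{2l-1}(p+\eta(\delta))$ for odd $p$ and $3\cdot2^{2l-2}$ for $p=2$.
\end{proof}

Let $c_W(s)$ be the scalar by which $\varphi_s^\top\varphi_s$ acts on the copy of $W$ in $\CC[\Os]$. It is zero if and only if $\varphi_s$ kills this copy.

\begin{prop}\label{eigen_prop}
Each new $W$ has a type in $\Sigma$ such that $c_W(s)=0$ unless $s$ is of this type. For $s$ of the type of $W$, the following holds.
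\begin{enumerate}
\item[(a)] Let $p$ be odd and let $\delta\in R^\times$ represent the type. There is a character $\theta$ of $R[\sqrt\delta]^\times/R^\times$, independent of $s$ and of order divisible by $p^{n-1}$, such that
\[
c_W(s)=q\,|1+\theta(g_s)|^2 .
\]
As $W$ varies, every character of the prime-to-$p$ part of this group occurs as the restriction of $\theta$.
\item[(b)] Let $p=2$. Then $c_W(s)$ is $4$, $16$ and $32$ for $q=4$, $8$ and $16$ respectively. For $n\geq5$ we have $c_W(s)=2q\,|1+\rho|^2$, where $\rho$ is a root of unity of order exactly $2^{n-2}$.
\end{enumerate}
\end{prop}

In (a), we regard $g_s$ as an element of $R[\sqrt\delta]^\times/R^\times$, well defined up to inversion.

We begin with the part of the proof which is common to all $p$. Fix $e$ and $\omega$ as in~\eqref{omega_eq} and put
\[
x=2e-1\in\cT,\qquad y=2\omega-t\in\cT',\qquad z=e\omega-\omega e=\ma0b{-c}0 .
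\]
Then $x^2=1$, $y^2=D$ and $z^2=f(s)$. Both $x$ and $y$ anticommute with $z$, and
\[
g=xy=2s-t+2z .
\]

Let $u\in W^\cT$ and $v\in W^{\cT'}$ be unit vectors. We have $\varphi_s^\top\varphi_s(e)=\sum hh'e$, summed over $h\in\cT$ and $h'\in\cT'$. Applying the $\cG$-map which sends $e$ to $u$ gives $c_W(s)=|\cT|\,|\cT'|\,|\langle u,v\rangle|^2$.

By the proof of Lemma~\ref{mult_lem}, the vector $u$ has $|\cT|/p^m$ non-zero components, all of the same length, and $v$ has $|\cT'|/p^m$. Rescale them by positive factors to unit vectors $u_\beta$ and $v_\beta$. The matrices of trace zero orthogonal to both $e$ and $\omega$ are the multiples of $z$. Therefore
\begin{equation}\label{sum_eq}
c_W(s)=p^{2m}\Bigl|\sum_\beta\gamma_\beta\Bigr|^2\qquad\text{with}\qquad\gamma_\beta=\langle u_\beta,v_\beta\rangle,
\end{equation}
where the sum runs over $\beta=\kappa z$ with $\kappa\in\ZZ/p^l\ZZ$ and $\kappa^2f(s)\equiv\delta$ modulo $p^l$. Since $u_{-\beta}=xu_\beta$ and $v_{-\beta}=yv_\beta$, we have
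\begin{equation}\label{minus_eq}
\gamma_{-\beta}=\langle u_\beta,gv_\beta\rangle .
\end{equation}

\subsection{The eigenvalues for odd $p$}\label{odd_subsec}

Fix a lift $\tilde\beta$ of trace zero of some $\beta$ occurring in $W$, and now write $\delta=\tilde\beta^2\in R^\times$. We define the type of $W$ to be the class of $\delta$. If $s$ is of the other type, the sum~\eqref{sum_eq} is empty. Otherwise it has the two terms $\gamma_\beta$ and $\gamma_{-\beta}$, and after conjugating the pair $(e,\omega)$ we may assume that $z$ is a multiple of $\tilde\beta$. Then $g$ is the element $g_s$ of $\cC\cong R[\sqrt\delta]^\times/R^\times$.

If $n$ is even, $\cC$ acts on the line $W_\beta$ by a character $\theta$. Then~\eqref{sum_eq} and~\eqref{minus_eq} give $c_W(s)=q\,|1+\theta(g)|^2$.

Suppose that $n$ is odd. Let $\Pi=Rx\oplus Ry$ be the module of matrices which anticommute with $z$. For $X\in\Pi$, let $H(X)$ be the operator by which $1+p^lX+\frac12p^{2l}X^2$ acts on $W_\beta$. As $p^{3l}=0$ in $R$ and $[x,y]=4z$, we have
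\[
H(X)H(Y)=\zeta^{\det(X,Y)}H(X+Y),
\]
where $\zeta$ is a primitive $p$-th root of unity and the determinant is taken in the basis $(x,y)$. Also $H(pX)=1$, so $H$ is defined on $\Pi/p\Pi$. For $X\neq0$ the operator $H(X)$ is conjugate to $\zeta H(X)$ and so has trace zero. Hence the $p^2$ operators $H(X)$ form an orthogonal basis of $\End(W_\beta)$. All traces below are taken on $W_\beta$.

Conjugation by $h\in\cC$ acts on $\Pi$ as the multiplication $\sigma$ by $h/\bar h$, where $\bar h$ is the conjugate of $h$ in $R[\tilde\beta]$. We have $hH(X)h^{-1}=H(\sigma X)$. If $h\in\cK_1$, it follows that $h$ acts by a scalar. If $h\notin\cK_1$, then $1-\sigma$ is invertible. Taking the trace of $H(Y)hH(-Y)$ gives
\begin{equation}\label{weil_eq}
\tr\bigl(H(X)h\bigr)=\zeta^{\det(Y,\sigma Y)}\tr h\qquad\text{for }X=Y-\sigma Y .
\end{equation}
By Parseval's identity $\sum_X|\tr(H(X)h)|^2=p^2$, so $|\tr h|=1$.

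Write $\cC=\cC_0\times(\cC\cap\cK_1)$, where $\cC_0$ has order $r=p\pm1$. The multiplicities $a_1,\dots,a_r$ of the characters of $\cC_0$ in $W_\beta$ satisfy $\sum a_j=p$ and $\sum a_j^2=(p^2+r-1)/r$. For both values of $r$ this gives $\sum(a_j-1)^2=1$. So $W_\beta$ is the regular representation of $\cC_0$ plus or minus one character. Consequently there are a fixed sign and a character $\theta_0$ of $\cC$ such that $\tr h=\pm\theta_0(h)$ for all $h\in\cC\setminus\cK_1$.

The orthogonal projectors onto $u_\beta$ and $v_\beta$ are $\frac1p\sum_aH(ax)$ and $\frac1p\sum_bH(by)$. The trace of their product is $|\gamma_\beta|^2=1/p$, and likewise $|\gamma_{-\beta}|^2=1/p$. By~\eqref{minus_eq},
\[
\gamma_{-\beta}\,\overline{\gamma_\beta}=\frac1{p^2}\sum_{a,b\in\FF_p}\tr\bigl(H(by)H(ax)g\bigr)=\frac1{p^2}\sum_{a,b\in\FF_p}\zeta^{-ab}\tr\bigl(H(ax+by)g\bigr).
\]
Put $k=2s-t$, so that $xy+yx=2k$ and $k^2-D=4f(s)$. For $h=g$ we have
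\[
\sigma x=(4k^2/D-1)\,x-(2k/D)\,y\qquad\text{and}\qquad\sigma y=2kx-y .
\]
If $ax+by=Y-\sigma Y$, this yields $\det(Y,\sigma Y)=k(a^2+2kab+Db^2)/(8f(s))$. Hence~\eqref{weil_eq} turns the above expression into
\[
\gamma_{-\beta}\,\overline{\gamma_\beta}=\frac{\tr g}{p^2}\sum_{a,b\in\FF_p}\zeta^{(ka^2+2Dab+kDb^2)/(8f(s))}=\frac{\eta(-D\delta)\tr g}{p},
\]
because the quadratic form in the exponent has discriminant $-D/(4f(s))$. Now~\eqref{sum_eq} gives
\[
c_W(s)=q\,\bigl|1+\eta(-D\delta)\tr g\bigr|^2 .
\]
The quadratic character of $\cC$ takes the value $-1$ on every $g_s$. So we can absorb the signs, which do not depend on $s$, by taking for $\theta$ either $\theta_0$ or its twist by this character.

For both parities of $n$, the character $\theta$ agrees with $\chi_\beta$ on $\cC\cap\cK$, where it is non-trivial. So its order is divisible by $p^{n-1}$. Finally, let $\xi$ be a character of the prime-to-$p$ part of $\cC$, viewed as a character of $\cC\cK_l$. The representation induced from $W_\beta\otimes\xi$ is irreducible and new, and it has $\theta\xi$ in place of $\theta$. This proves part (a) of Proposition~\ref{eigen_prop}.

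\subsection{The eigenvalues for $p=2$}

We first show that there is a lift $\delta_W\in(\ZZ/2^m\ZZ)^\times$ of $\delta$, depending only on $W$, such that the term of $\beta=\kappa z$ in~\eqref{sum_eq} satisfies
\begin{equation}\label{two_eq}
|\gamma_\beta|=\begin{cases}1&\text{if }\kappa^2f(s)\equiv\delta_W\pmod{2^m},\\0&\text{otherwise.}\end{cases}
\end{equation}
For even $n$ this is clear, as $W_\beta$ is a line.

Let $n$ be odd, and note that $\kappa^2$ is well defined modulo $2^m$. After conjugation we may assume $e=\ma1000$ and $\beta=\ma01\delta0$. With $\omega$ as in~\eqref{omega_eq}, we then have $\kappa^2f(s)\equiv-c/b$ modulo $2^m$. Replacing $\omega$ by $t-\omega$ changes neither $\cT'$ nor $c/b$, so we may assume that $s$ is even. Then $\omega-e\equiv1+\beta$ modulo $2$.

By~\eqref{comm_eq}, the group $\cK_l$ acts irreducibly on the plane $W_\beta$, and $(1+2^le)^{-1}(1+2^l\omega)$ acts by a scalar. Both $1+2^le$ and $1+2^l\omega$ are reflections, with fixed lines spanned by $u_\beta$ and $v_\beta$. So the scalar is $1$ and $|\gamma_\beta|=1$, or it is $-1$ and $\gamma_\beta=0$.

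Replace $\omega$ by another such necklace $\omega'$, with any even $s'$ and with entries $b'$ and $c'$. Fix a lift of $\delta$ to $R$. The scalar is multiplied by
\[
\chi_\beta\bigl(1+2^l(\omega'-\omega)\bigr)=(-1)^{(c'+\delta b')/2^l-(c+\delta b)/2^l}.
\]
So the scalar equals $(-1)^{(\delta+c/b)/2^l}$ times a sign depending only on $W$ and the lift. This proves~\eqref{two_eq}.

We define the type of $W$ to be the class of $\delta_W$. If $s$ is of another type, all terms in~\eqref{sum_eq} vanish. Suppose that $s$ is of this type. For $n=2$ and $n=3$ there is exactly one non-zero term, which gives the values $4$ and $16$.

Let $n\geq4$ and $\gamma_\beta\neq0$. Then $|\gamma_{-\beta}|=|\gamma_\beta|=1$, so~\eqref{minus_eq} shows that $v_\beta$ is an eigenvector of $g$ with eigenvalue $\rho=\gamma_{-\beta}/\gamma_\beta$. Since $2s-t$ is odd, induction shows that $g^{2^{j-1}}=1+2^j\kappa_jz$ in $\cG$ for some unit $\kappa_j$. For $j=n-2$ this element lies in $\cK_m$. It acts on $W_\beta$ by $-1$, because $\tr(\beta z)=2\kappa f(s)$. Hence $\rho$ has order $2^{n-2}$. If $n=4$ or $n$ is odd, the only non-zero terms are $\gamma_{\pm\beta}$, and $c_W(s)=2^{2m}|1+\rho|^2$ as required.

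If $n\geq6$ is even, there are four terms, at $\pm\beta$ and $\pm\beta'$ with $\beta'=(1+2^{l-1})\beta$. The elements $h_1=1+2^{l-1}e\in\cT$ and $h_2=1+2^{l-1}\omega\in\cT'$ both exchange $\beta$ and $\beta'$. So
\[
\gamma_{\beta'}=\langle u_\beta,h_1^{-1}h_2v_\beta\rangle .
\]
Their squares lie in $\cT\cap\cK_m$ and $\cT'\cap\cK_m$, and so act trivially on $W_\beta\oplus W_{\beta'}$. Thus $(h_1^{-1}h_2)^2$ acts on $W_\beta$ like the commutator $h_1^{-1}h_2^{-1}h_1h_2=1+2^{n-2}z$, that is by $-1$. Therefore $\gamma_{\beta'}=\pm i\gamma_\beta$, and in the same way $\gamma_{-\beta'}=\pm i\gamma_{-\beta}$. It follows that $c_W(s)=2q\,|1+i^j\rho|^2$ for some $j$. As $2^{n-2}\geq16$, the root $i^j\rho$ has the same order as $\rho$. This concludes the proof of Proposition~\ref{eigen_prop}.\qed

\subsection{An integral inverse}\label{inv_subsec}

For a new $W$, let $s_W$ be the element of $S$ of the type of $W$ and put $c_W=c_W(s_W)$. On the copy of $W$ in $\CC[\Os]$ we have $\varphi=\varphi_{s_W}$.

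If $p$ is odd, then $c_W=q\,|1+\rho|^2$ with $\rho=\theta(g_{s_W})$. Since $s_W$ is primitive, the order of $\rho$ is divisible by $p^{n-1}$. So the order of $-\rho$ is divisible by $p$, and $1+\rho$ divides $p$. Together with part (b) of Proposition~\ref{eigen_prop}, this shows for all $p$ that $c_W$ is non-zero and divides a power of $p$. By Lemma~\ref{mult_lem}, we obtain an isomorphism
\[
\varphi\colon\varepsilon\,\QQ[\Os]\longrightarrow\varepsilon\,\QQ[\On].
\]
We write $\varphi^{-1}$ for its inverse and $r_W(s)$ for the scalar by which $\varphi^{-1}\varphi_s$ acts on $W$.

\begin{lem}\label{ratio_lem}
The numbers $r_W(s)$ are real algebraic integers. If $p$ is odd or $n\geq5$, and $s$ is of the type of $W$, then
\begin{equation}\label{ratio_eq}
r_W(s)=\pm\sum_{|a|<j/2}(-\rho)^a
\end{equation}
for some odd $j>0$, where $\rho$ is the root of unity appearing in $c_W$.
\end{lem}

\begin{proof}
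The number $r_W(s)c_W$ is an eigenvalue of $\varphi_s\varphi^\top$, so it is real by Lemma~\ref{sym_lem}. Hence $r_W(s)^2=c_W(s)/c_W$. This is $0$ if the types differ, and it is $0$ or $1$ for $q=4,8,16$. In the remaining cases it equals $|1+\rho^j|^2/|1+\rho|^2$ with $j$ odd. For odd $p$, this is because $g_s$ is a non-square and hence an odd power of the generator $g_{s_W}$. For $p=2$, it is because both roots of unity have order $2^{n-2}$.
\end{proof}

\begin{prop}\label{inv_prop}
There is a correspondence $\lambda\colon\ZZ[\On]\to\ZZ[\Os]$ which equals $M_q\varphi^{-1}$ on $\varepsilon\,\QQ[\On]$.
\end{prop}

\begin{proof}
For $q=8$ and $q=16$ take $\lambda=\varphi^\top$, and for $q=4$ take $2\varphi^\top$. In the other cases write $\varphi^{-1}\varepsilon=\sum_sa_s\varphi_s^\top$ with $a_s\in\QQ$. By~\eqref{orth_eq},
\begin{equation}\label{as_eq}
a_s=\frac1{|\cG|}\sum_W\dim W\cdot r_W(s).
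\end{equation}
The determinant of $\varphi^\top\varphi$ on $\varepsilon\,\ZZ[\frac1p][\Os]$ is a product of numbers $c_W$, hence a unit of $\ZZ[\frac1p]$. Since $\varphi^{-1}\varepsilon=(\varphi^\top\varphi)^{-1}\varphi^\top\varepsilon$, we obtain $a_s\in\ZZ[\frac1p]$. It remains to bound the power of $p$ in the denominator.

Galois conjugation of $W$ conjugates $c_W(s)$ and $r_W(s)$, so it preserves the type. The number $r_W(s)$ lies in $F=\QQ(c_W)=\QQ(\rho+\rho^{-1})$. Therefore the size of the Galois orbit of $W$ is an integer multiple of $[F:\QQ]$, and the sum of $r_W(s)$ over the orbit is the same multiple of $\operatorname{Tr}_{F/\QQ}r_W(s)$.

Let $p$ be odd. As $p^{n-1}$ divides the order of $\rho$, the trace from $\QQ(\rho)$ to $\QQ$ of every power of $\rho$ is divisible by $p^{n-2}$. So the same holds for $\operatorname{Tr}_{F/\QQ}r_W(s)$. Moreover $p^{n-1}$ divides $\dim W$. By~\eqref{as_eq}, the $p$-adic valuation of $a_s$ is at least
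\[
(n-2)+(n-1)-(3n-2)=-(n+1).
\]
Thus $\lambda=pq\,\varphi^{-1}\varepsilon$ is integral.

Let $p=2$ and $n\geq5$. Then $a_s=2^{-2n}\sum r_W(s)$, summed over the $W$ of the type of $s$. The mean of the conjugates of $\rho^a+\rho^{-a}$ is $0$ or $\pm2$, so by~\eqref{ratio_eq} the mean of $r_W(s)$ over a Galois orbit is odd. The size of an orbit is divisible by $[F:\QQ]=2^{n-4}$. Hence $\sum r_W(s)$ is congruent modulo $2^{n-3}$ to the number of $W$ of this type.

To find this number, note that~\eqref{orth_eq} and Lemma~\ref{new_lem}(c) give
\[
\sum_W\dim W\cdot c_W(s)=\tr(\varphi_s^\top\varepsilon\varphi_s)=|\cG|/2=3\cdot2^{3n-3}.
\]
The mean of $c_W(s)$ over an orbit of the type of $s$ is $2^{n+2}$, and $\dim W=3\cdot2^{n-2}$. So the number is $2^{n-3}$, and $8q\,a_s$ is an integer.

Finally, Lemma~\ref{new_lem}(c) shows that $\varphi_{s+q/2}=-\varphi_s$ on the new part. Hence $a_{s+q/2}=-a_s$, and $\lambda=\sum_{0\leq s<q/2}8q\,a_s\varphi_s^\top$ equals $4q\,\varphi^{-1}$ on the new part.
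\end{proof}

\subsection{End of proof of Theorem~\ref{main_thm}}

Proposition~\ref{inv_prop} gives the last statement of the theorem. We treat the first sequence and its transpose. The same argument applies to the second one, because $\lambda$ is an integral combination of the $\varphi_s^\top$ and therefore descends to the quotients by $w$.

By Lemma~\ref{new_lem}(a), the idempotent $\varepsilon$ is zero on $P_0$ and the identity on $\Pn$, so $\varphi\psi=0$ on $P_0^2$. The same lemma shows that $\psi(P_0^2)$ is the subvariety of $\Ps$ cut out by $1-\varepsilon$. The kernel of $\psi$ is killed by $p$, by Lemma~\ref{new_lem}(b). The map $\varphi$ is surjective because $\varphi\lambda=[M_q]$. The endomorphism $[M_q]-\lambda\varphi$ vanishes on the new part and so maps $\Ps$ into $\psi(P_0^2)$. Hence, if $\varphi(Q)=0$, then $M_qQ\in\psi(P_0^2)$.

In the transposed sequence, $\psi^\top\varphi^\top=0$ on $\Pn$ for the same reason as above. The map $\psi^\top$ is surjective because $\psi^\top\psi=[p]$. The kernel of $\varphi^\top$ is killed by $M_q$ because $\lambda^\top\varphi^\top=[M_q]$. The endomorphism $[p]-\psi\psi^\top$ vanishes on $\psi(P_0^2)$ and so maps $\Ps$ into the new part, which is $\varphi^\top(\Pn)$. Hence, if $\psi^\top(Q)=0$, then $pQ\in\varphi^\top(\Pn)$.

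All cohomology groups are thus killed by $M_q$. Being subquotients of abelian varieties by algebraic subgroups, they are finite.\qed

\subsection{Relation to earlier computations}

At prime level, the eigenvalues of the antipodal correspondence are the character sums computed by Chen~\cite{chen2}. The inner product $\langle u,v\rangle$ also appears in the theory of toric periods; see Vatsal~\cite{vat} for depth zero. The idea behind~\eqref{sum_eq} is to expand a new vector in eigenvectors of a congruence subgroup, of which only few contribute. It is used by Hu, Shu and Yin~\cite{hsy}, following Hu and Nelson~\cite{hn}. They obtain a formula of the same shape as Proposition~\ref{eigen_prop}(a) for supercuspidal representations of odd conductor exponent and a ramified torus. What our argument requires in addition is that one character $\theta$, signs included, serves for all $s$. This gives the divisibility in Lemma~\ref{ratio_lem}, on which the bound $M_q$ and the optimality of $\varphi$ rest.

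\section{Optimality}\label{opt_sec}

\subsection{Homology}

Let $\Gamma=\PSL_2(\ZZ)$ act through $\cG$. Write $\sigma_2$ and $\sigma_3$ for its standard generators of orders $2$ and $3$, and $\sigma_\infty=\ma1101$. The preimage of the arc joining the two elliptic points of $X(1)$ gives a cell decomposition of $X_\Omega(\CC)$. Its edges are indexed by $\Omega$, its vertices by the orbits of $\sigma_2$ and of $\sigma_3$, and its faces by the cusps, that is by the orbits of $\sigma_\infty$. For a $\Gamma$-module $L$, put
\[
Z(L)=\ker\bigl(L\longrightarrow L_{\sigma_2}\oplus L_{\sigma_3}\bigr),
\]
where subscripts denote coinvariants. The cokernel of this map is $L_\Gamma$. The group of $1$-cycles is $Z(\ZZ[\Omega])$. Correspondences, and more generally $\Gamma$-linear maps, act on homology through their action on cycles.

The curve $\Xn$ is geometrically connected, as the norm on $\cO^\times$ is surjective. So a new $W$ contributes to $H_1(\Xn,\CC)$ a subspace of dimension
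\[
m_W=\dim W-\dim W^{\sigma_2}-\dim W^{\sigma_3}-\dim W^{\sigma_\infty}.
\]
It contributes the same to $\Xn^+$ if it occurs in $\CC[\On^+]$.

An element $h$ which is not scalar modulo $p$ fixes two oriented necklaces if $\FF_p[h]$ is a field and none otherwise, at every level. So $\sigma_2$ and $\sigma_3$ have trace zero on $\varepsilon\,\QQ[\On]$. The group generated by $\sigma_\infty$ in $\cG$ acts freely on $\On$. Hence $\Xn$ has $n_\infty=p^{n-1}(p-1)$ cusps and $|\On|=qn_\infty$. For $d=\dim\Pn$ we obtain
\begin{equation}\label{dim_eq}
2d=n_\infty\Bigl(\frac{q(p^2-1)}{6p^2}-\frac{p-1}p\Bigr),
\end{equation}
which is positive unless $q=4$.

\begin{lem}\label{occur_lem}
If $q\neq9$ is odd, then $m_W>0$ for every new $W$.
\end{lem}

\begin{proof}
Let $h$ be non-scalar modulo $p$. If $h$ fixes some $\beta$ occurring in $W$, then $\beta$ is a multiple of $h-\frac12\tr h$. In that case $h$ fixes only $\pm\beta$, and it lies in $\cC$ for a suitable lift $\tilde\beta$. By Section~\ref{odd_subsec}, its trace on $W_{\pm\beta}$ has absolute value $1$. So its trace on $W$ has absolute value at most $2$, and
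\[
m_W\geq\tfrac16\dim W-\tfrac73-\dim W^{\sigma_\infty}.
\]
A vector fixed by $\sigma_\infty$ only has components at matrices $\beta=\ma ab0{-a}$ with $a^2=\delta$. If $\delta$ is a non-square there are none, and $\dim W=p^{n-1}(p-1)\geq18$. If $\delta$ is a square, they form two orbits under $\sigma_\infty$. The argument of Lemma~\ref{mult_lem} then gives $\dim W^{\sigma_\infty}=2$, while $\dim W=p^{n-1}(p+1)\geq30$. In both cases $m_W>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{opt_thm}(a), (b) and (c)}

(a) Any correspondence $\Phi$ from $\Xs$ to $\Xn$ is an integral combination of the $\varphi_s$. By Lemma~\ref{ratio_lem}, the eigenvalues of $\varphi^{-1}\Phi$ on the new part are algebraic integers. Its determinant on the rational homology of $J_0(q^2)^{\new}$ is therefore an integer. If the determinant is zero, $\Phi$ has infinite kernel on the new part. Otherwise its absolute value is $\deg\Phi/\deg\varphi$, whether the maps are taken on $J_0(q^2)^{\new}$ or on $\Ps/\psi(P_0^2)$. In the second case the degree is the order of the middle cohomology.

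For the quotients by $w$, it only remains to check that $\frac12r_W(t/2)$ is integral when $p$ is odd. Suppose that it is non-zero. The element $g_{t/2}$ has order two, so $\theta(g_{t/2})=\rho^j=1$ with $j$ odd. Then $\rho\neq1$ has odd order, so $1+\rho$ is a unit. Hence $\frac12r_W(t/2)=\pm|1+\rho|^{-1}$ is a unit, too.

(b) By Lemma~\ref{ratio_lem}, the composite acts on $W$ by $c_W$ times an algebraic integer. So $c_W$ divides $M'$ whenever $m_W>0$. If $p$ is odd, Proposition~\ref{eigen_prop}(a) provides a $W$ for which $\theta$ is quadratic on the prime-to-$p$ part of $\cC$. Then $-\rho$ has order $p^{n-1}$, so $c_W/q$ is a non-unit at $p$. By Lemma~\ref{occur_lem}, we conclude that $pq$ divides $M'$. If $p=2$, some $W$ has $m_W>0$ by~\eqref{dim_eq}. For $q=8$ and $q=16$ we have $c_W=M_q$, and for larger $q$ the number $c_W/2q$ is a non-unit at $2$.

(c) Let $s'$ be of the type opposite to that of $s$. By Lemma~\ref{new_lem}(c), the coefficient of $\varphi_{s'}$ in $\varepsilon(1+w)\varphi_{s'}$ is at least $1-2/p>0$. So some new $W$ of the type of $s'$ occurs in $\CC[\On^+]$. It contributes to the homology of $\Xn$ and of $\Xn^+$ by Lemma~\ref{occur_lem}. Since $c_W(s)=0$, its contribution is not in the image of $\varphi_s$ or $\varphi_s^+$.\qed

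\subsection{Arbitrary isogenies}

We prove a quantitative form of Theorem~\ref{opt_thm}(d).

\begin{prop}\label{lower_prop}
Let $p$ be odd and let $J$ be as in Theorem~\ref{opt_thm}(d). The kernel of any isogeny over $\QQ$ between $J$ and $\Pn$ has $p$-rank at least
\[
n_\infty\Bigl(\frac{n_\infty}{12p}+\frac{p-1}{4p}-1\Bigr)-3 .
\]
\end{prop}

This bound is positive if $n_\infty\geq12p$, which covers all odd $q>49$ with $n\geq2$ except $q=121$. There it equals $11/3$. So the proposition completes the proof of Theorem~\ref{opt_thm}.

Let $\Theta\in\QQ[\cK]$ be the element on which $\chi_\beta$ takes the value $p\,\eta(\beta^2)$. It is central in $\QQ[\cG]$. We will see that it acts integrally on $\ZZ[\Os]$ and $\ZZ[\On]$, and we compare its ranks modulo $p$ on the two abelian varieties. Note that $\cK$ lies in the image of $\Gamma$, as $p$ is odd.

\begin{lem}\label{upper_lem}
The rank of $\Theta$ on $H_1(J,\FF_p)$ is at most $d/2$.
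\end{lem}

\begin{proof}
Let $e=\ma1000$, and let $u_+(a)$ and $u_-(a)$ be the upper and lower unipotent elements of $\cK$ with entry $p^{n-1}a$. For $h\in\SL_2(R)$, put
\[
\tau_\pm(he)=h\sum_{a\in\FF_p}\eta(a)\,u_\pm(a)\,e .
\]
These are versions of the classical quadratic twisting operator. They are well defined, because the stabiliser of $e$ in $\SL_2(R)$ multiplies $a$ by squares. So they are $\Gamma$-linear endomorphisms of $\ZZ[\Os]$, and they act on $H_1(J,\ZZ)$.

On the $\cK$-orbit of $e$ they act through $\ZZ[\cK]$, so they commute. On the character $\beta=\ma0bc0$ their eigenvalues are $\eta(c)$ and $\eta(b)$ times the quadratic Gauss sum. Hence $\tau_+\tau_-=\eta(-1)\Theta$, and $\tau_\pm^2=\eta(-1)p$ on the new part.

The space $H_1(J,\FF_p)$ has dimension $2d$, and both operators have square zero on it. So the image of $\tau_+$ has dimension at most $d$. As $\tau_-$ preserves this image, $\tau_-\tau_+$ has rank at most $d/2$.
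\end{proof}

\begin{lem}\label{lower_lem}
The rank of $\Theta$ on $H_1(\Pn,\FF_p)$ is at least $\dfrac{qn_\infty(p-1)(p+3)}{24p^2}-n_\infty-3$.
\end{lem}

\begin{proof}
The $\cK$-orbit of $\omega$ is a torsor under the elements $1+p^{n-1}a\iota$ with $a\in\FF_{p^2}$. The quadratic Gauss sum of $\FF_{p^2}$ is $\pm p$. So, by~\eqref{iota_eq}, the element $\Theta$ acts on this orbit as $\pm\sum_a\eta(a\bar a)[a]$.

Put $k=(p-1)/2$. View elements of $\overline{\FF}_p[\FF_{p^2}]$ as functions on $\FF_{p^2}$, that is as polynomials of degree less than $p$ in each of $a$ and $\bar a$. Then $\Theta$ is $\pm(a\bar a)^k$. By Taylor's formula, the group ring acts on these polynomials as the algebra generated by the two partial derivatives $\partial$ and $\bar\partial$, with $\partial^p=\bar\partial^p=0$. Consequently:
\begin{itemize}
\item The product of $\Theta$ with the augmentation ideal has as a basis the monomials $a^i\bar a^j$ with $0\leq i,j\leq k$ and $(i,j)\neq(k,k)$. There are $(p-1)(p+3)/4$ of them.
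\item The annihilator of $\Theta$ is generated by the two elements $\partial^{k+1}$ and $\bar\partial^{k+1}$.
\end{itemize}

Let $L\subset\ZZ_p[\On]$ consist of the elements of degree zero on every $\cK$-orbit. Let $I$ be the image of $\Theta L$ in $\FF_p[\On]$, and let $L'$ be the kernel of $\Theta\colon L\to I$. All three are direct sums over the $qn_\infty/p^2$ orbits of $\cK$. In particular
\[
\dim I=qn_\infty(p-1)(p+3)/(4p^2).
\]

We claim that $\dim I_{\sigma_r}\leq\frac1r\dim I$ for $r=2$ and $r=3$. It suffices to consider the $\cK$-orbits which are stable under $\sigma_r$. If $r=p=3$ there are none, since $\FF_3[\sigma_3]$ is not a field. Otherwise $\sigma_r$ fixes some $\omega$ in such an orbit. It then acts by $a\mapsto\xi a$, where $\xi$ has norm one and order $r$. The invariant monomials are those with $i\equiv j$ modulo $r$. After removing $(k,k)$, their number is at most $((k+1)^2+r-1)/r-1=((k+1)^2-1)/r$. This proves the claim, and hence
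\[
\dim Z(I)\geq\tfrac16\dim I .
\]

The sequence $0\to L'\to L\to I\to0$ stays exact on taking $\sigma_r$-coinvariants. Indeed, either $r\neq p$, or $\sigma_r$ permutes the $\cK$-orbits freely. The snake lemma therefore embeds the cokernel of $Z(L)\to Z(I)$ into $L'_\Gamma$. Let $L_0$ and $L_0'$ be the summands belonging to one $\cK$-orbit. As $\Gamma$ permutes these orbits transitively, $L'_\Gamma$ is a quotient of $(L_0')_\cK$. Both the annihilator $L_0'/pL_0$ and the module $pL_0$ have two generators over $\ZZ_p[\cK]$. So $L'_\Gamma$ has at most four generators, and the cokernel has dimension at most $4$.

The classes of the cycles in $Z(L)$ lie in $H_1(\Pn,\ZZ_p)$. The space of boundaries in $\FF_p[\On]$ has dimension $n_\infty-1$. Thus the image of $\Theta H_1(\Pn,\FF_p)$ in $H_1(\Xn,\FF_p)$ has dimension at least $\frac16\dim I-4-(n_\infty-1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower_prop}]
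The variety $J$ is isogenous over $\QQ$ to the product of the pairwise non-isogenous abelian varieties attached to the Galois orbits of newforms of level $q^2$. By Ribet~\cite{rib}, the algebra of $\QQ$-rational endomorphisms of each factor is its coefficient field. So $\End_\QQ(J)\otimes\QQ$ is commutative. Up to an element of this algebra, any isogeny over $\QQ$ between $J$ and $\Pn$ is $\varphi$ or its inverse. It therefore commutes with $\Theta$.

If the kernel of the isogeny has $p$-rank $\kappa$, then the induced map on homology modulo $p$ has kernel and cokernel of dimension $\kappa$. Hence the two ranks of $\Theta$ differ by at most $\kappa$. The bound follows from Lemmas~\ref{upper_lem} and~\ref{lower_lem} and formula~\eqref{dim_eq}.
\end{proof}

\section{Composite levels}\label{comp_sec}

Let $N\geq1$ and let $q$ run through the prime powers exactly dividing $N$. The curves $\Xs(N)\cong X_0(N^2)$ and $\Xn(N)$ are attached to the products of the sets $\Os(q)$ and $\On(q)$.

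Let $U_{\spl}(q)\subset\QQ[\Os(q)]$ be the kernel of the two degeneracy maps $\psi_1^\top$ and $\psi_2^\top$. Let $U_{\nsp}(q)\subset\QQ[\On(q)]$ be the kernel of the map to level $q/p$. The tensor products of these spaces cut out $J_0(N^2)^{\new}$ and a subvariety $\Jac(\Xn(N))^{\new}$.

If $q$ is not prime, let $\varphi^{(q)}$ be our correspondence $\varphi$. If $q=p$ is an odd prime, Chen and Salari Sharif~\cite[Theorem~2]{css} give an explicit correspondence which maps $\QQ[\Os(p)]$ onto $\QQ[\On(p)]$, and we take it as $\varphi^{(p)}$. For $q=2$, the correspondence $\varphi_0$ has this property. Put $\varphi^{(N)}=\bigotimes_q\varphi^{(q)}$.

\begin{cor}\label{all_cor}
For every $N\geq1$, the correspondence $\varphi^{(N)}$ induces an isogeny
\[
J_0(N^2)^{\new}\longrightarrow\Jac(\Xn(N))^{\new}
\]
over $\QQ$. Composed with pull-backs, these maps give an isogeny from $\prod_{N'\mid N}J_0(N'^2)^{\new}$ to $\Jac(\Xn(N))$.

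If $p^2$ divides $N$ for every prime $p\mid N$, then the kernel of the first isogeny is killed by $\prod_qM_q$, which divides $2N\prod_{p\mid N}p$. Its degree then divides the degree of every isogeny between the same varieties which is induced by a correspondence.
\end{cor}

\begin{proof}
We first check that $\varphi^{(q)}$ is an isomorphism from $U_{\spl}(q)$ to $U_{\nsp}(q)$. For $n\geq2$ this was shown in Section~\ref{inv_subsec}. For $q=p$, both spaces have dimension $p^2-p-1$ and contain no trivial representation. The complement of $U_{\spl}(p)$ is a quotient of two copies of the permutation module on the pearls. It has no constituent in common with $U_{\nsp}(p)$, since $\cT'$ is transitive on the pearls. So the claim follows from the surjectivity of $\varphi^{(p)}$.

Taking tensor products gives the first isogeny. The second one follows because $\QQ[\On(p^n)]$ is the direct sum of $\QQ$ and of the pull-backs of $U_{\nsp}(p^j)$ for $1\leq j\leq n$.

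Under the last hypothesis, the tensor product of the correspondences $\lambda$ inverts $\varphi^{(N)}$ up to $\prod M_q$. Any correspondence $\Phi$ is an integral combination of tensor products of maps $\varphi_s$. By Lemma~\ref{ratio_lem}, the eigenvalues of $(\varphi^{(N)})^{-1}\Phi$ are algebraic integers, and we conclude as in the proof of Theorem~\ref{opt_thm}(a).
\end{proof}

\section{Examples}\label{ex_sec}

\subsection{Small primes}

The following choices are valid for all $n\geq2$, except as indicated for $p=2$.

\begin{center}
\begin{tabular}{ccl}
$p$&$f$&$S$\\ \hline
$2$&$X^2+X+1$&$\{0\}$ for $q=4$; $\{0,1\}$ for $q=8,16$; $\{0,1,2,3\}$ otherwise\\
$3$&$X^2+1$&$\{1,3\}$\\
$5$&$X^2-2$&$\{2,4\}$\\
$7$&$X^2+1$&$\{1,2\}$
\end{tabular}
\end{center}

For instance, if $p=3$, then $g_1$ and $g_3$ are the classes of $1+\sqrt2$ and $3+\sqrt{10}$. They have orders $4$ and $2$ modulo $3$. The powers $(1+\sqrt2)^4=17+12\sqrt2$ and $(3+\sqrt{10})^2=19+6\sqrt{10}$ are not scalar modulo $9$, so both elements are generators.

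\subsection{Eigenvalues}

For $q=9$, the new part of $\CC[\Os]$ has dimension $48$. It consists of two representations of dimension $12$, with $\rho$ of order $3$ and $6$, and four of dimension $6$, with $\rho$ of order $3$, $6$, $12$ and $12$. The characteristic polynomial of $\varphi^\top\varphi$ on it is
\[
(X-9)^{18}\cdot(X-27)^{18}\cdot(X^2-36X+81)^6 .
\]

Finally, consider the pairing of~\cite{rw}, which counts the antipodal pairs common to two necklaces. It is non-degenerate at prime level. For odd $p$ and $n\geq2$, its eigenvalues on the new part are the numbers $c_W(t/2)/4$, and these are $0$ or $q$. The proof of Theorem~\ref{opt_thm}(c) shows that $0$ occurs, so the pairing is degenerate at all these levels.

\end{document}
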